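\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ph}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\mean}{\mathrm{m}}
\newcommand{\bph}{\overline\varphi}
\newcommand{\bs}{\overline\sigma}
\newcommand{\bu}{\overline u}
\newcommand{\bw}{\overline w}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\UR}{\mathcal U_R}
\newcommand{\step}[1]{\medskip\noindent{\bf #1:}\ }

\title{Optimal control of a tumor growth model\\
with chemotaxis and singular potentials\\
without relaxation terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

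\begin{document}
\maketitle

\begin{abstract}\noindent
We study a distributed optimal control problem for a three-dimensional Cahn--Hilliard model of tumor growth with chemotaxis. Colli, Signori and Sprekels proved well-posedness and first-order optimality conditions for singular potentials after adding two relaxation terms. We show that both terms can be dropped. For merely bounded controls and general singular potentials, including the logarithmic one, weak solutions exist until a pure phase fills the domain. They are unique and depend locally Lipschitz continuously on the controls. Locally optimal controls satisfy the usual variational inequality with a renormalized adjoint state. None of this requires separation from the pure phases. If one relaxation term is kept, we also obtain separation and Fr\'echet differentiability. Without relaxation, separation remains open, but we prove that it can fail only on a set of times of Hausdorff dimension at most $1/4$ when the control in the phase equation is $H^1$ in time.
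\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumor and the surrounding tissue as two phases that exchange mass in the presence of a nutrient. We consider a velocity-free version of the model of \cite{GLSS}, in the form studied by Colli, Signori and Sprekels \cite{CSS}. Let $\Omega\subset\mathbb R^3$ be a bounded, connected, open set with smooth boundary $\Gamma$. Put $Q_t:=\Omega\times(0,t)$, $Q:=Q_T$ and $\Sigma:=\Gamma\times(0,T)$. The state system is
\begin{align}
&\alpha\dt\mu+\dt\ph-\Delta\mu=S:=(P\s-A-u)h(\ph)&&\text{in }Q,\label{s1}\\
&\mu=\beta\dt\ph-\Delta\ph+F'(\ph)-\chi\s&&\text{in }Q,\label{s2}\\
&\dt\s-\Delta\s=-\chi\Delta\ph+B(\s_s-\s)-D\s h(\ph)+w&&\text{in }Q,\label{s3}\\
&\partial_n\mu=\partial_n\ph=\partial_n\s=0&&\text{on }\Sigma,\label{s4}\\
&(\alpha\mu)(0)=\alpha\mu_0,\quad\ph(0)=\ph_0,\quad\s(0)=\s_0&&\text{in }\Omega.\label{s5}
\end{align}
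Here $\ph$ is the phase variable, $\mu$ the chemical potential and $\s$ the nutrient. The constants $P,A,B,D$ are the rates of proliferation, apoptosis, supply and consumption, $\chi$ measures chemotaxis, and $\s_s$ is the nutrient level in the vasculature. The function $h$ localizes the reactions. The controls $u$ and $w$ represent a cytotoxic drug and a nutrient supply. The main example of the potential is
\begin{equation}\label{log}
F_{\log}(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s)-ks^2,\qquad |s|<1,\quad k>1.
\end{equation}
The terms $\alpha\dt\mu$ and $\beta\dt\ph$ are absent from the original model. They were added in \cite{CSS} to make potentials like \eqref{log} tractable.

The control problem is the following.

\medskip\noindent{\bf (CP)} Minimize
\begin{align*}
\mathcal J:={}&\frac{\gamma_1}2\iO|\ph(T)-\ph_\Omega|^2+\frac{\gamma_2}2\int_Q|\ph-\ph_Q|^2+\frac{\gamma_3}2\iO|\s(T)-\s_\Omega|^2\\
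&+\frac{\gamma_4}2\int_Q|\s-\s_Q|^2+\frac{\gamma_5}2\int_Q|u|^2+\frac{\gamma_6}2\int_Q|w|^2
\end{align*}
subject to \eqref{s1}--\eqref{s5}, with $(u,w)$ in
\[
\Uad:=\{(u,w)\in L^\infty(Q)^2:\ u_*\le u\le u^*,\ w_*\le w\le w^*\text{ a.e. in }Q\}.
\]

For $\alpha,\beta>0$, well-posedness, separation from the singularities of $F$, differentiability of the control-to-state operator and first-order conditions are proved in \cite{CSS}. Second-order conditions for closely related doubly relaxed systems followed in \cite{CSS2,ST}. Signori \cite{Sa,Sb} let one of the two parameters tend to zero in a related model, keeping the other. The recent paper \cite{CRS} removes a hyperbolic relaxation. It keeps the viscosity, and it takes the drug term in the phase equation as a fixed regular datum.

There are two known obstacles to taking $\alpha=\beta=0$. The first is uniqueness. Existence for singular potentials and solution-dependent mass sources is known in several settings \cite{EL,GLS}. However, two solutions need not have the same mean value, and the usual contraction estimate then fails; see the discussion in \cite[Sec.~1]{LRS}.

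The second obstacle is that linearization normally requires $F''(\ph)$ to be bounded. For the nonviscous equation with \eqref{log} in three dimensions, this separation property is a long-standing open problem. It is known for large times \cite{AW}, for almost all times (see, e.g., \cite{GKW}), and for sufficiently strong algebraic singularities \cite{LP,MZ}. Accordingly, the optimality conditions for nonviscous systems with logarithmic potential in \cite{CGRS2,CGSS,CS} are restricted to two dimensions or assume separation.

We prove well-posedness and first-order conditions for $\alpha=\beta=0$ without using separation. The potentials and the controls are those of \cite{CSS}. The proofs also cover the cases in which only one parameter vanishes, and there we recover separation and differentiability too. We do not settle the separation problem for $\alpha=\beta=0$. In that case we obtain a partial regularity theorem, and we prove differentiability and uniqueness of the adjoint state only at separated states.

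The main step is an estimate for the dual system that involves no upper bound for $F''(\ph)$. The energy of that system does not control the mean value of the adjoint variable. We replace this mean by an average over the diffuse interface, where $F''(\ph)$ is bounded. Such an interface is present unless one pure phase fills $\Omega$. Duality with difference quotients as coefficients is the classical method of Holmgren and Oleinik; see \cite{KC} for a recent use in control. Test functions depending on the state are borrowed from the theory of renormalized solutions. The partial regularity proof uses a gain of half a time derivative from convexity, of the kind found by Savar\'e \cite{Sav} for abstract evolution inequalities.

Section~2 contains the assumptions and the statements. The state system is treated in Section~3 and the control problem in Section~4.

\section{Mathematical setting and main results}

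We set
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad X:=W^{1,4}(\Omega),\quad W:=\{v\in H^2(\Omega):\partial_nv=0\}.
\]
The space $X\subset V\cap L^\infty(\Omega)$ is an algebra, and $W\subset X$ compactly. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $H$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\mean(v)$ for the mean of $v$ over $\Omega$. The Laplacian always carries Neumann conditions, weakly when it acts on $V$. We abbreviate $L^p(0,\tau;Y)$ to $L^p(Y)$ when the time interval is clear, and similarly for other spaces.

The following assumptions are in force throughout.
\begin{description}
\item[(F)] $I=(r_-,r_+)$ with $-\infty\le r_-<0<r_+\le+\infty$. The potential $F\in C^3(I)$ satisfies $F''\ge-\lambda$ for some $\lambda\ge0$, and $F'(s)\to\pm\infty$ as $s\to r_\pm$.
\item[(A1)] $\ph_0\in W$, $\ph_0(\overline\Omega)\subset I$, and $\mu_0,\s_0\in V\cap L^\infty(\Omega)$.
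\item[(A2)] $h\in C^2(\mathbb R)\cap W^{2,\infty}(\mathbb R)$ is positive on $I$, $\chi>0$, and $P,A,B,D,\s_s\ge0$.
\item[(A3)] $\alpha,\beta\ge0$. If $\alpha>0=\beta$, then $\alpha\lambda<1$ and $\mu_0=-\Delta\ph_0+F'(\ph_0)-\chi\s_0$.
\item[(A4)] $\gamma_1,\dots,\gamma_6\ge0$, $\ph_Q,\s_Q\in L^2(Q)$, $\s_\Omega\in H$ and $\ph_\Omega\in Z$. Here $Z:=H$ if $\alpha+\beta>0$, and $Z:=V$ if $\alpha=\beta=0$.
\item[(A5)] $u_*\le u^*$ and $w_*\le w^*$ belong to $L^\infty(Q)$.
\end{description}
Condition (F) describes the same potentials as (F1)--(F4) in \cite{CSS}. The function
\[
f(s):=F'(s)-F'(0)+\lambda s
\]
is nondecreasing, vanishes at $0$, and tends to $\pm\infty$ at $r_\pm$. We fix an open ball $\UR\supset\Uad$ of $L^\infty(Q)^2$ with center $0$ and radius $R$, and equip it with the $L^2(Q)^2$ distance.

\begin{definition}\label{defsol}
A \emph{solution} on $[0,\tau]$ is a triple $(\mu,\ph,\s)$ with $\ph\in I$ a.e. and
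\begin{equation}\label{reg}
\begin{gathered}
\ph\in H^1(V^*)\cap L^\infty(V)\cap L^2(W),\qquad \s\in H^1(H)\cap L^\infty(V)\cap L^2(W),\\
\mu\in L^2(V),\qquad F'(\ph)\in L^2(H),\qquad \alpha\mu,\ (\alpha+\beta)\ph\in H^1(H),
\end{gathered}
\end{equation}
that satisfies \eqref{s1} in $V^*$, \eqref{s2}--\eqref{s3} a.e., \eqref{s5}, and $\mean(\ph(t))\in I$ for all $t\in[0,\tau]$. It is \emph{separated} if $\ph$ takes its values in a compact subset of $I$. A control is \emph{feasible} if it admits a solution on $[0,T]$.
\end{definition}

The condition on the mean only excludes instants at which $\ph\equiv r_+$ or $\ph\equiv r_-$.

\begin{theorem}\label{Twp}
For every $(u,w)\in\UR$ and $\tau\le T$ there is at most one solution on $[0,\tau]$. Exactly one of the following holds:
\begin{enumerate}
\item[(a)] $(u,w)$ is feasible.
\item[(b)] $\alpha=0$, and there is $T^*\in(0,T]$ such that the solution exists on $[0,\tau]$ for all $\tau<T^*$, while $\mean(\ph(t))$ tends, as $t\nearrow T^*$, to a finite endpoint of $I$ at which $h$ does not vanish.
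\end{enumerate}
The feasible controls form an open subset of $\UR$. If $\alpha+\beta>0$, their states are separated, locally uniformly with respect to the control.
\end{theorem}

\begin{remark}
All controls are feasible if $\alpha>0$, or if $h$ vanishes at the finite endpoints of $I$, or, by \eqref{est1} below, if $T$ is small. Alternative (b) does occur. Take $\alpha=0$, $F=F_{\log}$, $h(1)>0$, $B=D=0$, $u=w=0$, and constant data with $P\s_0>A$. Then $\ph'=(P\s_0-A)h(\ph)$, and $\ph$ reaches $1$ in finite time.

The strict inequality in (A3) cannot be relaxed either (cf.\ \cite{CGRS1}). Let $\beta=0$, $P=A=B=D=0$, $u=w=0$, let the data be constant, and let $F''=-\lambda=-1/\alpha$ near $\ph_0$. Then every smooth function $\ph(t)$ that starts at $\ph_0$ and stays close to it gives a solution.
\end{remark}

\begin{theorem}\label{Tlip}
Every feasible control has a neighborhood in $\UR$ on which
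\[
\|\ph_1-\ph_2\|_{C^0(Z^*)\cap L^2(V)}+\|\s_1-\s_2\|_{C^0(H)\cap L^2(V)}\le C\,\|(u_1-u_2,w_1-w_2)\|_{L^2(Q)^2}.
\]
\end{theorem}

The next result concerns separation without relaxation. It is not used for the optimality conditions.

\begin{theorem}\label{Tcontact}
Let $\alpha=\beta=0$, and let $(u,w)$ be feasible with $u\in H^1(0,T;H)$. Then $\ph$ is continuous on $\overline\Omega\times(0,T]$. The set
\[
\mathcal T:=\{t\in(0,T]:\ \ph(x,t)\notin I\text{ for some }x\in\overline\Omega\}
\]
is closed in $(0,T]$ and has Hausdorff dimension at most $1/4$. It is empty if $|F'(s)|\ge c_0|s-r_\pm|^{-1/3}$ near each finite endpoint $r_\pm$, for some $c_0>0$.
\end{theorem}

We turn to the control problem.

\begin{theorem}\label{Tex}
If all controls in $\Uad$ are feasible, then {\rm(CP)} has a solution.
\end{theorem}

For feasible controls we define
\[
\mathcal S(u,w):=(\ph,\s,\ph(T),\s(T))\in\mathcal Y:=L^2(V)\times L^2(V)\times Z^*\times H.
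\]
The dual of $\mathcal Y$ is $\mathcal G:=L^2(V^*)\times L^2(V^*)\times Z\times H$. Given $g=(g_1,g_2,g_3,g_4)\in\mathcal G$ and coefficients $a\ge-\lambda$, $b$, $d$, $\eta$, the \emph{dual system} is
\begin{align}
&-\alpha\dt q-\Delta q=p,\label{d1}\\
&-\dt(q+\beta p)-\Delta(p-\chi r)+ap-bq+dr=g_1,\label{d2}\\
&-\dt r-\Delta r+(B+D\eta)r-\chi p-P\eta q=g_2.\label{d3}
\end{align}
At the final time we require
\begin{equation}\label{d4}
\begin{aligned}
&\alpha q=0,\quad q+\beta p=g_3,\quad r=g_4&&\text{if }\beta>0\text{ or }\alpha=0,\\
&q+\alpha(-\Delta q+aq)=g_3,\quad r=g_4+\alpha\chi q&&\text{if }\alpha>0=\beta.
\end{aligned}
\end{equation}
We put
\begin{align*}
\|(p,q,r)\|_a:={}&\|p\|_{L^2(V)}+\|(a+\lambda)^{1/2}p\|_{L^2(H)}+\|q\|_{L^\infty(V)\cap L^2(W)}\\
&+\|\alpha q\|_{H^1(H)}+\|r\|_{H^1(V^*)\cap L^2(V)}.
\end{align*}
For bounded $a$, a \emph{weak solution} is a triple of finite norm with $q+\beta p\in H^1(V^*)$ that satisfies \eqref{d1}--\eqref{d3} in $V^*$, and \eqref{d4}.

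The \emph{adjoint system} at a feasible control $(\bu,\bw)$ with state $(\overline\mu,\bph,\bs)$ is the dual system with
\begin{equation}\label{coef}
a=F''(\bph),\qquad b=(P\bs-A-\bu)h'(\bph),\qquad d=D\bs h'(\bph),\qquad\eta=h(\bph).
\end{equation}
If $\alpha+\beta>0$, then $a$ is bounded, and solutions are understood as weak solutions. Otherwise we do not even know that $a$ is integrable, and we use the following notion.

\begin{definition}\label{defren}
Let $\alpha=\beta=0$. A (\emph{renormalized}) solution of the adjoint system is a triple with $\|(p,q,r)\|_a<\infty$ that satisfies \eqref{d1}, \eqref{d3}, $r(T)=g_4$, and
\begin{equation}\label{ren}
\begin{aligned}
&\int_0^T\langle\dt v,q\rangle_X+\int_Q\nabla(p-\chi r)\cdot\nabla v+\int_Q(ap-bq+dr)v\\
&\qquad=\int_0^T\langle g_1,v\rangle_V+(g_3,v(T))
\end{aligned}
\end{equation}
for all $v=\theta(\bph)\psi$ with $\theta\in C_c^\infty(I)$, $\psi\in C^1(\overline Q)$ and $\psi(\cdot,0)=0$.
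\end{definition}

All terms are meaningful by Lemma~\ref{Lweight} below. Since $\bph\in I$ a.e., the sets $\{\theta(\bph)=1\}$ exhaust $Q$ up to a null set. On any relatively open subset of $\overline Q$ where $\bph$ is separated, \eqref{ren} is the ordinary weak form of \eqref{d2} and its final condition.

\begin{theorem}\label{Tadj}
Let $(\bu,\bw)$ be feasible. The adjoint system has a solution for every $g\in\mathcal G$. Suppose that the state is separated, as is always the case if $\alpha+\beta>0$. Then this solution $(p^g,q^g,r^g)$ is unique, and
\[
\|\mathcal S(\bu+k,\bw+l)-\mathcal S(\bu,\bw)-\mathcal L(k,l)\|_{\mathcal Y}=o\bigl(\|(k,l)\|_{L^2(Q)^2}\bigr)
\]
for $(\bu+k,\bw+l)\in\UR$. Here the bounded linear map $\mathcal L:L^2(Q)^2\to\mathcal Y$ is defined by
\[
\langle g,\mathcal L(k,l)\rangle=\int_Q\bigl(l\,r^g-k\,h(\bph)\,q^g\bigr).
\]
In particular, $\mathcal S$ is Fr\'echet differentiable at $(\bu,\bw)$ from $L^\infty(Q)^2$ into $\mathcal Y$.
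\end{theorem}

A feasible control in $\Uad$ is \emph{locally optimal} if it minimizes $\mathcal J$ among the feasible controls of $\Uad$ in some $L^\infty$ neighborhood. Our main result needs neither relaxation nor separation.

\begin{theorem}\label{Tmain}
Let $(\bu,\bw)$ be locally optimal. Then the adjoint system with data
\[
\overline g=\bigl(\gamma_2(\bph-\ph_Q),\ \gamma_4(\bs-\s_Q),\ \gamma_1(\bph(T)-\ph_\Omega),\ \gamma_3(\bs(T)-\s_\Omega)\bigr)
\]
has a solution $(p,q,r)$ such that
\begin{equation}\label{vi}
\int_Q(\gamma_5\bu-h(\bph)q)(u-\bu)+\int_Q(\gamma_6\bw+r)(w-\bw)\ge0\quad\text{for all }(u,w)\in\Uad.
\end{equation}
In particular, if $\gamma_5>0$, respectively $\gamma_6>0$, then a.e. in $Q$
\[
\bu=\max\{u_*,\min\{u^*,\gamma_5^{-1}h(\bph)q\}\},\qquad\bw=\max\{w_*,\min\{w^*,-\gamma_6^{-1}r\}\}.
\]
\end{theorem}

We close this section with the known results that we use, besides the compactness theorems in \cite[Sec.~8, Cor.~4]{Simon}.
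\begin{description}
\item[(R)] (\cite[Thm.~2.2]{CSS}.) If $\alpha,\beta>0$, every $(u,w)\in\UR$ admits a separated solution on $[0,T]$ with $\ph\in W^{1,\infty}(H)\cap H^1(V)\cap L^\infty(W)$ and $\mu,\s\in H^1(H)\cap L^\infty(V)\cap L^2(W)\cap L^\infty(Q)$. The bounds and the separation are uniform on $\UR$.
\item[(E1)] If $v\in W$ and $-\Delta v+f(v)=y\in L^p(\Omega)$ with $2\le p\le\infty$, then $\|f(v)\|_p\le\|y\|_p$. This follows by testing with truncated powers of $f(v)$.
\item[(E2)] If $v\in W$ and $-\Delta v+av=y\in H$ with a measurable $a\ge1$, then $|v|\le(1-\Delta)^{-1}|y|$ by comparison. Hence $\|v\|_\infty\le c\|y\|$.
\item[(H)] On bounded time intervals, the Neumann heat semigroup satisfies, for $v\in W$ (see \cite[Lemma~1.3]{Win}),
\begin{gather*}
\|e^{t\Delta}v\|_\infty\le ct^{-3/4}\|v\|,\qquad\|e^{t\Delta}v\|_{W^{1,6}(\Omega)}\le ct^{-1/2}\|v\|_6,\\
\|e^{t\Delta}\Delta v\|_\infty\le ct^{-7/8}\|\nabla v\|_4.
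\end{gather*}
The first two bounds extend by density.
\end{description}
The letters $c$ and $\delta$ denote positive constants that may change from line to line. They may depend on the fixed parameters $\alpha,\beta$, but never on an approximation parameter.

\section{The state system}

\subsection{Existence}\label{Sex}

By (R), we may assume $\alpha\beta=0$. We replace each vanishing parameter by a small $\varepsilon>0$ and take the solution given by (R). In the estimates, $\alpha$ and $\beta$ stand for the modified values. In all cases, $1-\alpha\lambda$ is bounded below by a positive constant.

\step{First estimate}
Let $e:=\alpha\mu+\ph$. We test \eqref{s1} by $e$, \eqref{s2} by $-\Delta\ph$ and \eqref{s3} by $\s$. This gives
\begin{align*}
&\frac12\ddt\bigl(\|e\|^2+\beta\|\nabla\ph\|^2+\|\s\|^2\bigr)+\|\Delta\ph\|^2\\
&\qquad\le(\lambda\|\ph\|+2\chi\|\s\|)\|\Delta\ph\|+c(1+\|e\|^2+\|\s\|^2).
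\end{align*}
Testing \eqref{s2} by $\alpha\ph$, we find
\[
\frac{\alpha\beta}2\ddt\|\ph\|^2+(1-\alpha\lambda)\|\ph\|^2\le(e+\alpha\chi\s-\alpha F'(0),\ph).
\]
Hence $\|\ph(t)\|^2\le c+c\sup_{[0,t]}(\|e\|^2+\|\s\|^2)$. Gronwall's lemma and parabolic regularity in \eqref{s3} yield, on all of $[0,T]$,
\begin{equation}\label{est1}
\begin{aligned}
&\|e\|_{L^\infty(H)}+\|\ph\|_{L^\infty(H)\cap L^2(W)}+\|\s\|_{H^1(H)\cap L^\infty(V)\cap L^2(W)}\\
&\qquad+\|S\|_{L^\infty(L^6(\Omega))\cap L^2(L^\infty(\Omega))}\le c.
\end{aligned}
\end{equation}

\step{Second estimate (limit case $\alpha=0$)}
The functions $m_\varepsilon:=\mean(e)$ satisfy $m_\varepsilon'=\mean(S)$, so they are uniformly Lipschitz. A subsequence converges uniformly to some $m$ with $m(0)=\mean(\ph_0)\in I$. Fix $\tau\le T$ with $m([0,\tau])\subset I$, and a compact interval $K\subset I$ that contains $m([0,\tau])$ in its interior. From now on we work on $[0,\tau]$, and constants may depend on $K$.

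We have the standard inequality $|f(s)|\le cf(s)(s-s')+c$ for $s\in I$ and $s'\in K$ (cf.\ \cite{MZ}). Also,
\[
(\mu,\ph-m_\varepsilon)=(\mu-\mean(\mu),\ph)-\alpha|\Omega|\,\mean(\mu)^2\le c\|\nabla\mu\|.
\]
Testing \eqref{s2} by $\ph-m_\varepsilon$ and then by $1$ therefore gives
\begin{equation}\label{meanmu}
\|f(\ph)\|_1+|\mean(\mu)|\le c(1+\|\nabla\mu\|+\beta\|\dt\ph\|).
\end{equation}
Next we test \eqref{s1} by $\mu$ and \eqref{s2} by $\dt\ph$:
\begin{align*}
&\ddt\Bigl(\frac\alpha2\|\mu\|^2+\frac12\|\nabla\ph\|^2+\iO F(\ph)-\chi(\s,\ph)\Bigr)+\|\nabla\mu\|^2+\beta\|\dt\ph\|^2\\
&\qquad=(S,\mu)-\chi(\dt\s,\ph).
\end{align*}
The potential is bounded below. By \eqref{est1}, \eqref{meanmu} and comparison in \eqref{s1}--\eqref{s2},
\begin{equation}\label{est2}
\begin{aligned}
&\alpha^{1/2}\|\mu\|_{L^\infty(H)}+\|\mu\|_{L^2(V)}+\|\ph\|_{L^\infty(V)}+\beta^{1/2}\|\dt\ph\|_{L^2(H)}\\
&\qquad+\|F'(\ph)\|_{L^2(H)}+\|e\|_{H^1(V^*)\cap L^2(V)}\le c.
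\end{aligned}
\end{equation}

\step{Third estimate (limit case $\alpha>0=\beta$)}
By \eqref{s2} and (A3), $z:=\dt\ph\in H^1(V^*)\cap L^2(V)$ solves
\[
\beta\dt z-\Delta z+F''(\ph)z=\dt\mu+\chi\dt\s,\qquad z(0)=0.
\]
We test this by $z$ and add \eqref{s1} tested by $\dt\mu$. Separately, we test \eqref{s1} by $z$. The results are
\begin{gather*}
\frac12\ddt\bigl(\|\nabla\mu\|^2+\beta\|z\|^2\bigr)+\alpha\|\dt\mu\|^2+\|\nabla z\|^2\le\lambda\|z\|^2+(S,\dt\mu)+\chi(\dt\s,z),\\
\|z\|^2\le\|S-\alpha\dt\mu\|^2+2\|\nabla\mu\|\,\|\nabla z\|.
\end{gather*}
We add $\Lambda$ times the second inequality to the first, where $\lambda<\Lambda<1/\alpha$. Young's inequality, Gronwall's lemma and comparison in \eqref{s2} give, on $[0,T]$,
\begin{equation}\label{est3}
\|\mu\|_{H^1(H)\cap L^\infty(V)}+\|\ph\|_{H^1(V)}+\|F'(\ph)\|_{L^2(H)}\le c.
\end{equation}

\step{Passage to the limit}
Along a subsequence, $\ph_\varepsilon$ and $\s_\varepsilon$ converge in $L^2(H)$ and a.e. For the limit case $\alpha=0$, this uses the compactness of $e_\varepsilon$ and $\varepsilon\mu_\varepsilon\to0$. By Fatou's lemma, the limit $\ph$ lies in $I$ a.e. Hence $F'(\ph_\varepsilon)\to F'(\ph)$ a.e. and weakly in $L^2(H)$. The limit satisfies \eqref{reg}, the equations and the initial conditions.

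If $\alpha=0$, then $\mean(\ph)=m$. Either $m([0,T])\subset I$, and the control is feasible, or $m$ reaches a finite endpoint, say $r_+$, at a first time $T^*$. If $h(r_+)=0$, then
\[
|m'|\le c(1+\|\s\|_\infty)(r_+-m)\quad\text{on }(0,T^*).
\]
By \eqref{est1} and Gronwall's lemma this contradicts $m(T^*)=r_+$. Thus $h(r_+)\ne0$.

If $\alpha>0=\beta$, the condition on the mean follows from the next step.

\step{Separation for $\alpha>0=\beta$}
Consider any triple satisfying \eqref{reg} and the system. Equation \eqref{s2} reads
\begin{equation}\label{ell}
-\Delta\ph+f(\ph)=y:=\mu+\chi\s+\lambda\ph-F'(0),
\end{equation}
and $y\in H^1(H)$. By (E1), $\ph\in L^\infty(W)$, so $\ph$ is continuous in space and time. By (E2),
\[
\|\ph(t)-\ph(t')\|_\infty\le c\|(y+\ph)(t)-(y+\ph)(t')\|.
\]
Thus $\|\dt\ph\|_\infty$ is square integrable in time. The maximum principle in \eqref{s1} now bounds $\mu$. The right-hand side of \eqref{s3} lies in $L^\infty(H)$, so (H) bounds $\s$. Finally, (E1) bounds $f(\ph)$ in $L^\infty$, in terms of the data and the norms in \eqref{reg}. This is the separation property. By weak continuity, \eqref{s2} holds at every time.

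\subsection{The dual system}

We consider \eqref{d1}--\eqref{d4} with final time $\tau\le T$. A function $\rho$ is an \emph{$M$-weight} for $a$ if $0\le\rho\le1$, $\iO\rho(t)\ge1/M$ for all $t$, and
\begin{equation}\label{weight}
\|a\rho\|_{L^\infty(Q_\tau)}+\|\rho\|_{L^\infty(V)}+\|\dt\rho\|_{L^2(X^*)}+\|\beta\dt\rho\|_{L^2(H)}\le M.
\end{equation}
Mollification in time gives the product rule
\begin{equation}\label{prod}
\ddt(q,v)=\langle\dt q,v\rangle_V+\langle\dt v,q\rangle_X
\end{equation}
for $q\in H^1(V^*)\cap L^2(X)$ and $v\in H^1(X^*)\cap L^\infty(V)$.

\begin{lemma}\label{Ldual}
Let $a,\eta\in L^\infty(Q_\tau)$ with $a\ge-\lambda$, and let $b,d\in L^\infty(L^6(\Omega))$. If $\alpha>0=\beta$, assume also $a\in C^0(\overline{Q_\tau})$. Then the dual system has a unique weak solution, and
\[
\|(p,q,r)\|_a\le C\|g\|_{\mathcal G}.
\]
The constant depends on bounds for $b,d,\eta$ and, if $\alpha=0$, on a number $M$ for which $a$ has an $M$-weight. It is otherwise independent of $a$ and $\tau$.
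\end{lemma}

\begin{proof}
We first estimate an arbitrary weak solution.

\step{First estimate}
Let $E:=\frac12(\|\nabla q\|^2+\beta\|p\|^2)$. Expanding \eqref{d1} in Neumann eigenfunctions shows that $-\langle\dt(q+\beta p),p\rangle_V=\alpha\|\dt q\|^2-E'$. Here and below, terms with a factor $\alpha$ are omitted if $\alpha=0$. Testing \eqref{d2} by $p$ gives
\begin{align*}
&-E'+\alpha\|\dt q\|^2+\|\nabla p\|^2+\iO(a+\lambda)p^2\\
&\qquad\le\lambda\|p\|^2+c\,(\|q\|+\|r\|_V+\|g_1\|_{V^*})\|p\|_V.
\end{align*}
If $\beta>0$, then $\|p\|^2\le cE$. If $\beta=0$, we test \eqref{d1} by $p$ to get
\[
\|p\|^2\le\alpha^2\|\dt q\|^2+2\|\nabla q\|\,\|\nabla p\|,
\]
and we add $\Lambda$ times this inequality, with $\Lambda>\lambda$ and $\alpha\Lambda<1$. In both cases we then add \eqref{d3} tested by $2Lr$, with $L$ large. Put
\[
Y:=E+L\|r\|^2,\qquad\mathcal D:=\alpha\|\dt q\|^2+\|p\|_V^2+\|r\|_V^2+\iO(a+\lambda)p^2.
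\]
Young's inequality yields
\begin{equation}\label{dualen}
-Y'+\delta\mathcal D\le c\bigl(Y+\|q\|^2+\|g_1\|_{V^*}^2+\|g_2\|_{V^*}^2\bigr).
\end{equation}
Moreover, \eqref{d4} gives $Y(\tau)+\|q(\tau)\|^2\le c\|g\|_{\mathcal G}^2$. For $\alpha>0=\beta$ this uses $1+\alpha a\ge1-\alpha\lambda>0$, and for $\alpha=0$ it uses $(1-\beta\Delta)q(\tau)=g_3\in Z$.

\step{Second estimate}
It remains to control $\|q\|$. If $\alpha>0$, we add to \eqref{dualen} the inequality $-\ddt\|q\|^2\le\frac\delta2\alpha\|\dt q\|^2+c\|q\|^2$ and apply Gronwall's lemma.

Let $\alpha=0$, let $\rho$ be an $M$-weight, and put $j:=(q+\beta p,\rho)$. Since $\iO\rho\ge1/M$, Poincar\'e's inequality gives
\[
\|q\|^2\le c(E+j^2).
\]
By \eqref{d2} and the product rule,
\[
j'=(\nabla(p-\chi r),\nabla\rho)+(ap-bq+dr,\rho)-\langle g_1,\rho\rangle_V+\langle\dt\rho,q\rangle_X+(\beta\dt\rho,p).
\]
The coefficient $a$ occurs here only through the bounded function $a\rho$. Also, $\|q\|_X\le c(\|q\|+\|p\|)$ because $-\Delta q=p$. Therefore
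\[
|j'|\le c\,\omega\,(\|q\|+\|p\|_V+\|r\|_V+\|g_1\|_{V^*}),\qquad\omega:=1+\|\dt\rho\|_{X^*}+\|\beta\dt\rho\|.
\]
Together with \eqref{dualen}, this gives
\[
-(Y+j^2)'+\frac\delta2\mathcal D\le c\,\omega^2(Y+j^2)+c\bigl(\|g_1\|_{V^*}^2+\|g_2\|_{V^*}^2\bigr).
\]
Since $\omega$ is bounded in $L^2(0,\tau)$ and $|j(\tau)|\le c\|g_3\|$, Gronwall's lemma applies. In both cases, the bounds for $q$ in $L^2(W)$ and for $\dt r$ follow by comparison.

\step{Existence and uniqueness}
As $a$ is bounded, $\rho=1$ is an $M$-weight for some $M$. This proves uniqueness. With $\rho=1$ the estimates also hold for the Galerkin scheme based on the Neumann eigenfunctions. This scheme is a linear system of ordinary differential equations. If $\alpha=0$, one eliminates $p=-\Delta q$. If $\alpha>0=\beta$, one eliminates $p$ by \eqref{d1}, and the matrix multiplying $\dt q$ is the projection of the uniformly positive operator $1+\alpha(-\Delta+a)$. A weak limit of the Galerkin solutions is a weak solution.
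\end{proof}

Now let $(\mu_i,\ph_i,\s_i)$, $i=1,2$, be solutions on $[0,\tau]$ with controls $(u_i,w_i)$. We write $\ph:=\ph_1-\ph_2$, and likewise $\mu,\s,u,w$. Set
\begin{equation}\label{secant}
\begin{gathered}
\widehat a:=\int_0^1F''(\ph_2+s\ph)\,ds,\qquad\widehat h:=\int_0^1h'(\ph_2+s\ph)\,ds,\\
a:=\min\{\widehat a,N\},\quad b:=(P\s_2-A-u_2)\widehat h,\quad d:=D\s_2\widehat h,\quad\eta:=h(\ph_1),
\end{gathered}
\end{equation}
where $N>0$ is a truncation level. The states themselves provide the weights.

\begin{lemma}\label{Lweight}
{\rm(i)} If $\theta_1,\theta_2\in C_c^\infty(I)$, then $\rho:=\theta_1(\ph_1)\theta_2(\ph_2)$ satisfies \eqref{weight}. The constant $M$ depends only on $\theta_1,\theta_2$ and the norms in \eqref{reg}, and not on $N$.

{\rm(ii)} There is $\theta\in C_c^\infty(I)$ with $0\le\theta\le1$ and $\min_{t\in[0,\tau]}\iO\theta(\ph_1(t))^2>0$.
\end{lemma}

\begin{proof}
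(i) Where $\rho\ne0$, both $\ph_1$ and $\ph_2$ lie in a fixed compact subinterval of $I$. Hence $|a\rho|\le|\widehat a\rho|\le c$. For $v\in X$, mollification in time gives
\[
\langle\dt\rho,v\rangle_X=\langle\dt\ph_1,\theta_1'(\ph_1)\theta_2(\ph_2)v\rangle_V+\langle\dt\ph_2,\theta_1(\ph_1)\theta_2'(\ph_2)v\rangle_V.
\]
The two test functions on the right have $V$-norm at most $c(1+\|\ph_1\|_V+\|\ph_2\|_V)\|v\|_X$. This bounds $\dt\rho$ in $L^2(X^*)$. The other bounds follow from the chain rule.

(ii) Choose a compact interval $K\subset I$ containing all the means $\mean(\ph_1(t))$, with nonempty interior, and let $\theta=1$ on $K$. Since $\ph_1\in C^0(H)\cap L^\infty(V)$, the integral is continuous in $t$, and $\ph_1(t)\in V$ for every $t$. Suppose that the integral vanishes at some $t$. Then $\ph_1(t)\notin K$ a.e., so the truncation of $\ph_1(t)$ to $K$ is an $H^1$ function with at most two values. As $\Omega$ is connected, it is constant. Thus $\ph_1(t)$ lies a.e. strictly on one side of $K$, which contradicts $\mean(\ph_1(t))\in K$.
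\end{proof}

The differences satisfy
\begin{gather*}
\dt(\alpha\mu+\ph)-\Delta\mu=P\eta\s+b\ph-\eta u,\qquad\mu=\beta\dt\ph-\Delta\ph+\widehat a\ph-\chi\s,\\
\dt\s-\Delta\s+\chi\Delta\ph+(B+D\eta)\s+d\ph=w.
\end{gather*}
Let $(p,q,r)$ solve the dual system with the coefficients \eqref{secant}. If $\alpha>0=\beta$, then $\widehat a$ is continuous by Subsection~\ref{Sex}, and we take $N\ge\max\widehat a$. We test the three equations above by $q,p,r$, and \eqref{d1}--\eqref{d3} by $\mu,\ph,\s$. The result is
\begin{equation}\label{duality}
\begin{aligned}
&\ddt\bigl[(\alpha\mu,q)+(\ph,q+\beta p)+(\s,r)\bigr]+\langle g_1,\ph\rangle_V+\langle g_2,\s\rangle_V\\
&\qquad=(w,r)-(\eta u,q)-((\widehat a-a)\ph,p).
\end{aligned}
\end{equation}
The bracket vanishes at $t=0$. At $t=\tau$ it equals $(g_3,\ph(\tau))+(g_4,\s(\tau))$, by \eqref{d4} and, if $\alpha>0=\beta$, by the equation for $\mu(\tau)$. Since $\widehat a\ph=F'(\ph_1)-F'(\ph_2)\in L^2(Q_\tau)$, dominated convergence gives
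\[
\varepsilon_N:=\|(\widehat a-a)\ph\|_{L^2(Q_\tau)}\to0\quad\text{as }N\to\infty.
\]
By Lemma~\ref{Ldual},
\begin{equation}\label{key}
\Bigl|\bigl\langle g,(\ph,\s,\ph(\tau),\s(\tau))\bigr\rangle-\int_{Q_\tau}\bigl(wr-h(\ph_1)uq\bigr)\Bigr|\le C\varepsilon_N\|g\|_{\mathcal G}.
\end{equation}
The constant is independent of $N$ if $\alpha>0$. By Lemma~\ref{Lweight}, the same holds for $\alpha=0$, provided that
\begin{equation}\label{overlap}
\iO\theta(\ph_1(t))\,\theta(\ph_2(t))\ge\delta>0\quad\text{on }[0,\tau]
\end{equation}
for some $\theta\in C_c^\infty(I)$ with $0\le\theta\le1$. Letting $N\to\infty$ and taking the supremum over $\|g\|_{\mathcal G}\le1$, we then obtain
\begin{equation}\label{lip}
\|\ph\|_{L^2(V)}+\|\s\|_{L^2(V)}+\|\ph(\tau)\|_{Z^*}+\|\s(\tau)\|\le C\|(u,w)\|_{L^2(Q_\tau)^2}.
\end{equation}

\subsection{Uniqueness, continuous dependence and separation}

\step{Uniqueness}
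For $\alpha>0$, uniqueness follows from \eqref{lip}. Let $\alpha=0$, and consider two solutions on $[0,\tau]$ with the same control. Let $t_1$ be the last time up to which $(\ph_1,\s_1)=(\ph_2,\s_2)$, and suppose that $t_1<\tau$. By Lemma~\ref{Lweight}(ii) and continuity in $H$, \eqref{overlap} holds on $[0,t_2]$ for some $t_2>t_1$. Then \eqref{lip} contradicts the choice of $t_1$. Finally, \eqref{s2} determines $\mu$.

Every solution is therefore the one constructed in Subsection~\ref{Sex}. In particular, (a) and (b) in Theorem~\ref{Twp} exclude each other.

\begin{lemma}\label{Lstab}
Let $(u_n,w_n)\in\UR$ converge weakly in $L^2(Q)^2$ to a feasible control $(u,w)\in\UR$ with state $(\mu,\ph,\s)$. Then $(u_n,w_n)$ is feasible for large $n$. For large $n$, the norms \eqref{reg} of the states are bounded and their means stay in a compact subset of $I$, both depending only on $(u,w)$. Moreover, $\ph_n\to\ph$ and $\s_n\to\s$ in $C^0(H)\cap L^2(V)$.
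\end{lemma}

\begin{proof}
On any interval where the norms \eqref{reg} are bounded, we can pass to the limit as in Subsection~\ref{Sex}. Compactness and uniqueness then give the stated convergence. This settles the case $\alpha>0$.

Let $\alpha=0$, and let $K\subset I$ be a compact interval containing the range of $\mean(\ph)$ in its interior. Let $[0,\tau_n]\subset[0,T]$ be the largest interval on which $\mean(\ph_n)\in K$. Then \eqref{est1} and \eqref{est2} hold uniformly on $[0,\tau_n]$. Suppose that $\tau_n<T$ along a subsequence, with $\tau_n\to\tau$. The means are uniformly Lipschitz, so $\tau>0$. They converge to $\mean(\ph)$ on $[0,\tau)$, and hence $\mean(\ph_n(\tau_n))\to\mean(\ph(\tau))$. This is impossible, because $\mean(\ph_n(\tau_n))\in\partial K$. Thus $\tau_n=T$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlip}]
By Lemmas~\ref{Lweight} and~\ref{Lstab}, a feasible control has a neighborhood consisting of feasible controls, on which the norms \eqref{reg} are bounded and \eqref{overlap} holds for all pairs of states with the same $\theta$ and $\delta$. Now apply \eqref{lip} for every $\tau\le T$.
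\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Twp}]
Only separation for $\alpha=0<\beta$ remains. The constants below depend on the norms \eqref{reg} and on a compact interval $[s_-,s_+]\subset I$ containing the means. They are thus locally uniform in the control.

The operator $\mathcal R:=(1-\beta\Delta)^{-1}$ maps $H$ into $L^\infty(\Omega)$ and satisfies $\mathcal R1=1$. Its kernel is bounded below by a positive constant, because the Neumann heat kernel is continuous and positive for positive times. Inserting $\dt\ph=\Delta\mu+S$ in \eqref{s2}, we get
\[
\mu=\mathcal R\bigl(F'(\ph)+\beta S-\chi\s\bigr)+\beta^{-1}(\ph-\mathcal R\ph).
\]
Hence
\begin{equation}\label{nonloc}
\beta\dt\ph-\Delta\ph+f(\ph)=\mathcal Rf(\ph)+\zeta,\qquad|\zeta|\le c(1+|\ph|+|\s|).
\end{equation}

\step{An a priori bound}
Suppose that $N:=\|f(\ph)\|_{L^\infty(Q_t)}$ is finite for some $t$. Since $\zeta$ is bounded in $L^\infty(L^6(\Omega))$, (H) bounds $\ph$ in $L^\infty(0,t;W^{1,6}(\Omega))$ by $c(1+N)$. Interpolation with $L^\infty(V)$ gives
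\[
\|\ph\|_{L^\infty(0,t;X)}\le c(1+N)^{3/4}.
\]
By (H) applied to \eqref{s3}, the same bound holds for $|\s|$ on $Q_t$, and hence for $|\zeta|$.

Fix $s\in(s_+,r_+)$. At each time,
\[
|\Omega|(s-s_+)\le\iO(s-\ph)^+\le c\,|\{\ph\le s\}|^{1/2}.
\]
The lower bound on the kernel therefore yields
\[
\mathcal Rf(\ph)=N-\mathcal R(N-f(\ph))\le(1-\delta)N+c.
\]
The same argument applies to $-\mathcal Rf(\ph)$. Comparison with constants in \eqref{nonloc} gives
\[
N\le\max\bigl\{\|f(\ph_0)\|_\infty,\ (1-\delta)N+c(1+N)^{3/4}\bigr\}.
\]
Thus $N\le N_0$, where $N_0\ge\|f(\ph_0)\|_\infty$ is independent of $t$.

\step{Removal of the finiteness assumption}
Let $K_0:=\{s\in I:|f(s)|\le N_0+1\}$. We modify $f$ and $h$ outside $K_0$ so that (F) and (A2) hold with $I=\mathbb R$ and the new $f$ is Lipschitz. The modified problem has a solution on $[0,T]$, with phase variable $\widetilde\ph$. By its version of \eqref{nonloc} and by (H),
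\[
\widetilde\ph\in L^\infty(W^{1,6}(\Omega))\cap H^1(H)\subset C^0(\overline Q).
\]
As long as $\widetilde\ph$ takes values in $K_0$, it solves the original problem. It then equals $\ph$ and satisfies $|f(\widetilde\ph)|\le N_0$. By continuity it never reaches $\partial K_0$. Hence $|f(\ph)|\le N_0$ in $Q$.
\end{proof}

\subsection{Contact times without relaxation}

\begin{proof}[Proof of Theorem~\ref{Tcontact}]
Fix $t_0\in(0,T)$ at which $\ph$ is differentiable in $V^*$, $\s$ is differentiable in $H$, and $\s(t_0)\in W$. Almost every time has these properties. We work on $(t_0,T)$ and write $\delta_sv:=v(\cdot+s)-v$.

\step{First estimate}
We compare the solution with its translate by a small $s>0$ on $[t_0,\tau]$, where $\tau\le T-s$. Condition \eqref{overlap} holds uniformly, because $\ph\in C^0(H)$. We use \eqref{duality} with $g_2=g_4=0$ and $\|g\|_{\mathcal G}\le1$. Then $r$ is bounded in $H^1(H)$ by parabolic regularity.

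The terms at $t_0$ and the term containing $\delta_su$ are $O(s)$. So is the term containing $\delta_sw$: we write $\delta_sw=\dt\int_t^{t+s}w$ and integrate by parts in time. Letting $N\to\infty$ and taking the supremum over $g$, we conclude that
\[
z:=\dt\ph\in L^\infty(V^*)\cap L^2(V).
\]
The proof of \eqref{meanmu} applies to the present solution. With \eqref{s1}, it gives $\mu\in L^\infty(V)$. By \eqref{ell}, (E1) and elliptic regularity,
\begin{equation}\label{w26}
\|\ph(t)\|_{W^{2,6}(\Omega)}+\|f(\ph(t))\|_6\le c.
\end{equation}
Hence $\ph\in C^0([t_0,T];C^1(\overline\Omega))$, and $\mathcal T\cap[t_0,T]$ is closed. By weak continuity and Fatou's lemma, \eqref{w26} holds for every $t\in[t_0,T]$, with $|f(r_\pm)|:=\infty$. Moreover, $\s$ is bounded by (H), and $S\in H^1(H)$.

\step{Algebraic singularities}
Suppose that $\ph(x_0,t)=r_\pm$. Then $x_0$ is an extremum, so $\nabla\ph(x_0,t)=0$; on $\Gamma$ this uses the Neumann condition. Since $W^{2,6}(\Omega)\subset C^{1,1/2}(\overline\Omega)$, we have $|\ph(x,t)-r_\pm|\le c|x-x_0|^{3/2}$. Under the growth condition of the theorem, $|f(\ph(x,t))|^6\ge\delta|x-x_0|^{-3}$ near $x_0$. This contradicts \eqref{w26}.

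\step{Second estimate}
We return to general $F$. Let $\mathcal Nv$ be the solution with zero mean of $-\Delta\mathcal Nv=v-\mean(v)$. Put $\nu:=\mathcal Nz\in L^\infty(V)\cap L^2(H^3(\Omega))$. By \eqref{s1}, we have $\mean(z)=\mean(S)$, and the function $y$ in \eqref{ell} is
\[
y=\mean(\mu)+\ell-\nu,\qquad\ell:=\mathcal NS+\chi\s+\lambda\ph-F'(0).
\]
The function $\ell$ is bounded and belongs to $H^1(H)$. By (E1),
\begin{equation}\label{fnu}
\|f(\ph(t))\|_\infty\le c+\|\nu(t)\|_\infty\quad\text{for a.e. }t.
\end{equation}

Let $F_1$ be the lower semicontinuous convex primitive of $f$ with $F_1(0)=0$. The functional $G(v):=\frac12\|\nabla v\|^2+\iO F_1(v)$ is convex on $H$, and $y(t)\in\partial G(\ph(t))$. By convexity and the chain rule \cite[Lemme~3.3]{Br}, for $\varepsilon>0$ and a.e. $t\in(t_0,T-\varepsilon)$,
\begin{equation}\label{conv}
0\le G(\ph(t+\varepsilon))-G(\ph(t))-(y(t),\delta_\varepsilon\ph(t))=\int_0^\varepsilon(\delta_sy(t),z(t+s))\,ds.
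\end{equation}
The function $\Phi:=|\Omega|\mean(\mu)\mean(S)-\frac12\|\nabla\nu\|^2$ is bounded, and
\[
(\delta_sy,z(\cdot+s))=-\tfrac12\|\nabla\delta_s\nu\|^2+\delta_s\Phi-|\Omega|\,\mean(\mu)\,\delta_s\mean(S)+(\delta_s\ell,z(\cdot+s)).
\]
Each of the last three terms has an integral of size $O(s)$ over $(t_0,T-\varepsilon)$. For $\delta_s\Phi$ the integral telescopes, and for the other two we use $S,\ell\in H^1(H)$. Thus \eqref{conv} gives
\[
\int_0^\varepsilon\!\!\int_{t_0}^{T-\varepsilon}\|\delta_s\nu\|_V^2\,dt\,ds\le c\,\varepsilon^2.
\]

\step{The dimension bound}
Agmon's inequality and interpolation give $\|v\|_\infty\le c\|v\|_V^{3/4}\|v\|_{H^3(\Omega)}^{1/4}$. By H\"older's inequality,
\[
\int_0^\varepsilon\!\!\int_{t_0}^{T-\varepsilon}\|\delta_s\nu\|_\infty^2\,dt\,ds\le c\,(\varepsilon^2)^{3/4}\varepsilon^{1/4}=c\,\varepsilon^{7/4}.
\]
Summing over dyadic $\varepsilon$ in the Gagliardo seminorm, we see that $t\mapsto\|\nu(t)\|_\infty$ belongs to $H^\kappa_{\rm loc}(t_0,T)$ for every $\kappa<3/8$. For $0<\kappa<1/2$, a function of one variable in $H^\kappa_{\rm loc}$ has a finite Lebesgue value outside a set of Hausdorff dimension at most $1-2\kappa$ \cite[Secs.~5.1 and~6.2]{AH}.

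If $t\in\mathcal T\cap(t_0,T)$, then $\|f(\ph(t'))\|_\infty\to\infty$ as $t'\to t$, by the continuity of $\ph$. By \eqref{fnu}, $t$ belongs to the exceptional set. We let $\kappa\nearrow3/8$, and then $t_0\searrow0$ along a sequence.
\end{proof}

\section{The control problem}

\subsection{Existence of optimal controls}

\begin{proof}[Proof of Theorem~\ref{Tex}]
A minimizing sequence has a subsequence converging weakly in $L^2(Q)^2$ to an element of $\Uad$. By Lemma~\ref{Lstab}, the tracking terms converge. The control terms are weakly lower semicontinuous.
\end{proof}

\subsection{The adjoint system}

Fix a feasible control $(\bu,\bw)$, and let $(u_n,w_n)\to(\bu,\bw)$ in $\UR$. In \eqref{secant}, take the state of $(u_n,w_n)$ as the first solution and that of $(\bu,\bw)$ as the second, with truncation levels $N_n\to\infty$. Call the coefficients $a_n,b_n,d_n,\eta_n$, and let $a,b,d,\eta$ be as in \eqref{coef}.

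\begin{lemma}\label{Llimit}
Let $g^n\to g$ weakly in $\mathcal G$, and let $(p_n,q_n,r_n)$ solve the dual system with these coefficients and data $g^n$. A subsequence converges weakly to a solution $(p,q,r)$ of the adjoint system with data $g$. Along it, $q_n\to q$ and $r_n\to r$ strongly in $L^2(Q)$. Moreover,
\[
\|(p,q,r)\|_a\le C_0\limsup_{n\to\infty}\|g^n\|_{\mathcal G},
\]
where $C_0$ depends only on $(\bu,\bw)$ and the data of the system.
\end{lemma}

\begin{proof}
As in the proof of Theorem~\ref{Tlip}, the constant of Lemma~\ref{Ldual} is uniform for large $n$. We extract weak limits, and $r_n\to r$ strongly in $L^2(Q)$ by compactness. By Lemma~\ref{Lstab}, we may assume that $\ph_n\to\bph$ a.e. Then $a_n\to a$ a.e., and $b_n,d_n,\eta_n$ converge to $b,d,\eta$ in $L^6(Q)$. For each $L>0$,
\[
\min\{a_n+\lambda,L\}^{1/2}p_n\to\min\{a+\lambda,L\}^{1/2}p\quad\text{weakly in }L^2(Q).
\]
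The norm bound follows by lower semicontinuity and monotone convergence. Equations \eqref{d1} and \eqref{d3} pass to the limit.

\step{The case $\alpha+\beta>0$}
By locally uniform separation, the $a_n$ are uniformly bounded. Thus $q_n+\beta p_n$ is bounded in $H^1(V^*)$. Also $q_n$ is bounded in $H^1(H)$; for $\alpha=0$ this follows from $q_n=\mathcal R(q_n+\beta p_n)$. Hence $q_n\to q$ strongly in $L^2(Q)$. If $\alpha>0=\beta$, we also have $a_n(T)\to a(T)$ in $H$. So \eqref{d2} and \eqref{d4} pass to the limit.

\step{The case $\alpha=\beta=0$}
Clearly $r(T)=g_4$. We have no bound for $\dt q_n$, so we localize. Given $\theta\in C_c^\infty(I)$, choose $\widetilde\theta\in C_c^\infty(I)$ equal to $1$ on its support, and put $\rho_n:=\widetilde\theta(\ph_n)\theta(\bph)$. By Lemmas~\ref{Lweight} and~\ref{Lstab}, $\rho_n$ is bounded in $L^\infty(V)$, and
\begin{equation}\label{rhon}
\begin{gathered}
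\rho_n\to\theta(\bph)\quad\text{strongly in }C^0(H)\cap L^2(V)\text{ and weakly in }H^1(X^*),\\
\rho_n\to\theta(\bph)\quad\text{and}\quad a_n\rho_n\to a\,\theta(\bph)\quad\text{boundedly a.e.}
\end{gathered}
\end{equation}
For $\psi\in X$, \eqref{prod} gives
\[
\ddt(\rho_nq_n,\psi)=\langle\dt q_n,\rho_n\psi\rangle_V+\langle\dt\rho_n,q_n\psi\rangle_X.
\]
By \eqref{d2} and the bound on $a_n\rho_n$, the right-hand side is at most
\[
c\bigl(\|p_n\|_V+\|r_n\|_V+\|g_1^n\|_{V^*}+(1+\|\dt\rho_n\|_{X^*})\|q_n\|_X\bigr)\|\psi\|_X
\]
in absolute value. Thus $\dt(\rho_nq_n)$ is bounded in $L^1(X^*)$. Since $\rho_nq_n$ is bounded in $L^2(V)$, it converges strongly in $L^2(Q)$, and the limit is $\theta(\bph)q$. As $q_n$ is bounded in $L^6(Q)$,
\[
\limsup_{n\to\infty}\|q_n-q\|_{L^2(Q)}\le c\,\|1-\theta(\bph)\|_{L^3(Q)},
\]
with $c$ independent of $\theta$. The right-hand side can be made arbitrarily small, because $\bph\in I$ a.e. Hence $q_n\to q$ in $L^2(Q)$. The bound in $L^2(W)$ and the compactness of $W\subset X$ improve this to strong convergence in $L^2(X)$.

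Now take $\psi$ as in Definition~\ref{defren}. By \eqref{prod}, the $n$-th dual solution satisfies \eqref{ren} with its own coefficients and data, and with $v=\rho_n\psi$. By \eqref{rhon} and the strong convergence in $L^2(X)$, every term passes to the limit.
\end{proof}

\subsection{Differentiability of the control-to-state operator}

\begin{proof}[Proof of Theorem~\ref{Tadj}]
Existence follows from Lemma~\ref{Llimit} with constant sequences of controls and data. Suppose that the state is separated. If $\alpha=\beta=0$, we choose $\theta=1$ on the range of $\bph$ and see that every renormalized solution is a weak solution. In all cases, Lemma~\ref{Ldual} gives uniqueness and the boundedness of $\mathcal L$.

Let $(u_n,w_n)=(\bu+k_n,\bw+l_n)\in\UR$, with $0<s_n:=\|(k_n,l_n)\|_{L^2(Q)^2}\to0$. Let $Y_n\in\mathcal Y$ be the remainder in the statement. Choose $g^n$ of norm one with $\langle g^n,Y_n\rangle=\|Y_n\|_{\mathcal Y}$. Choose $N_n\ge n$ so large that the error in \eqref{key} is at most $s_n^2$. Then
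\[
s_n^{-1}\|Y_n\|_{\mathcal Y}\le\|h(\ph_n)q_n-h(\bph)q^{g^n}\|_{L^2(Q)}+\|r_n-r^{g^n}\|_{L^2(Q)}+s_n.
\]
Along a subsequence, $g^n\to g$ weakly. We apply Lemma~\ref{Llimit} to $(u_n,w_n)$, and also to the constant sequence $(\bu,\bw)$. By uniqueness, both $(q_n,r_n)$ and $(q^{g^n},r^{g^n})$ converge strongly to $(q^g,r^g)$ along a further subsequence. So the right-hand side tends to zero. Since this applies to every subsequence, $\|Y_n\|_{\mathcal Y}=o(s_n)$.
\end{proof}

\subsection{First-order necessary optimality conditions}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
For $\pi=(p,q,r)$ and $v=(u,w)$, let $\Psi(\pi,v)$ denote the left-hand side of \eqref{vi}. It is affine in each argument.

\step{An adjoint state for each direction}
Fix $v=(u,w)\in\Uad$ and put
\[
(u_n,w_n):=(\bu,\bw)+\tfrac1n(u-\bu,w-\bw).
\]
For large $n$ this control is feasible, and its cost is at least that of $(\bu,\bw)$. Define $g^n$ like $\overline g$, with $\bph$ and $\bs$ replaced by $(\ph_n+\bph)/2$ and $(\s_n+\bs)/2$. By Lemma~\ref{Lstab}, $g^n\to\overline g$ weakly in $\mathcal G$, and $\limsup\|g^n\|_{\mathcal G}\le C_1$ with $C_1$ independent of $v$. Since the cost is quadratic,
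\begin{align*}
0\le{}&\langle g^n,\mathcal S(u_n,w_n)-\mathcal S(\bu,\bw)\rangle\\
&+\frac{\gamma_5}{2n}\int_Q(u_n+\bu)(u-\bu)+\frac{\gamma_6}{2n}\int_Q(w_n+\bw)(w-\bw).
\end{align*}
Choose $N_n\ge n$ so that the error in \eqref{key} is at most $n^{-2}$. We multiply by $n$ and apply Lemma~\ref{Llimit}. This gives $\Psi(\pi,v)\ge0$ for some $\pi$ in the set
\[
\mathcal A:=\{\pi:\ \pi\text{ solves the adjoint system with data }\overline g,\ \|\pi\|_a\le C_0C_1\}.
\]

\step{One adjoint state for all directions}
If the adjoint state is unique, we are done. Otherwise $\alpha=\beta=0$. The conditions in Definition~\ref{defren} are continuous affine constraints in the Hilbert space
\[
L^2(V)\times L^2(W)\times\bigl(H^1(V^*)\cap L^2(V)\bigr),
\]
and $\|\cdot\|_a$ is convex and lower semicontinuous there. Thus $\mathcal A$ is convex and weakly compact. It suffices to show that the weakly closed sets $\{\pi\in\mathcal A:\Psi(\pi,v)\ge0\}$, $v\in\Uad$, have the finite intersection property.

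Suppose that the sets belonging to $v_1,\dots,v_m$ have no common point. Then the compact convex set
\[
\{(\Psi(\pi,v_1),\dots,\Psi(\pi,v_m)):\pi\in\mathcal A\}\subset\mathbb R^m
\]
does not meet $[0,\infty)^m$. Strict separation of these two sets gives $t_i\ge0$ with $\sum t_i=1$ such that
\[
\Psi\Bigl(\pi,\sum t_iv_i\Bigr)=\sum t_i\Psi(\pi,v_i)<0\quad\text{for all }\pi\in\mathcal A.
\]
Since $\sum t_iv_i\in\Uad$, this contradicts the first step. Hence \eqref{vi} holds for a single $\pi\in\mathcal A$ and all $v\in\Uad$. The projection formulas follow by varying $u$ and $w$ separately.
\end{proof}

\end{document}
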